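\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\fB}{{\mathfrak B}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Hodge numbers and closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected linear algebraic group act on a smooth complex
projective variety $X$ of dimension $n$, and suppose that the closed
orbits depend on $k$ parameters. For a group of dimension one, the
Carrell--Lieberman theorem says that $h^{p,q}(X)=0$ whenever $|p-q|>k$.
We prove this vanishing for an arbitrary group when $\min(p,q)\le 1$,
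and hence for all $p,q$ when $n\le k+4$. The remaining range is left
open. No vector field with a small zero set is required. If there are
finitely many closed orbits, it follows that
$H^1(X,\mZ)=H^3(X,\mZ)=0$, and that the cycle maps to $H^2(X,\mZ)$ and
$H^4(X,\mZ)$ are isomorphisms, as they are for a regular variety.
Smoothness is essential: the vanishing fails for a threefold with one
quotient singularity, on which $\mC^3$ acts with a single fixed point.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $X$ is an irreducible smooth complex projective variety of
dimension $n\ge 1$, on which a connected linear algebraic group $G$
acts algebraically. Fix a Borel subgroup $B$ of $G$, with unipotent
radical $U$. A $G$--orbit is closed exactly when it contains a
$B$--fixed point, and it then contains only one. Thus $X^B$
parametrizes the closed orbits. We put
$$
k=\dim X^B, \qquad H^{p,q}(X)=H^q(X,\Omega_X^p), \qquad
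h^{p,q}(X)=\dim H^{p,q}(X).
$$

Carrell and Lieberman \cite{CL} proved that a holomorphic vector field
on $X$ with nonempty zero set $Z$ forces $h^{p,q}(X)=0$ for
$|p-q|>\dim Z$. This suggests asking whether
\begin{equation}\label{QUESTION}
h^{p,q}(X)=0 \quad\text{for}\quad |p-q|>k.
\end{equation}
Their theorem gives (\ref{QUESTION}) when $G$ is the additive group or
a torus; for a torus one may also use \cite{BB}. Brion \cite{BRI}
obtains (\ref{QUESTION}) when $G$ has finitely many orbits.

Much more is known when a single vector field has isolated zeros. Then
$X$ is rational, by Hu and Wu \cite{HW}. If the Borel subgroup $\fB$ of
$SL_2(\mC)$ acts regularly, meaning that its unipotent radical has one
fixed point, Brion and Carrell \cite{BC} recover the whole equivariant
cohomology ring from a zero scheme. Hausel and Rychlewicz \cite{HR}
extend this to a large class of groups. At the end of \cite{BC}, the
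problem is raised of allowing a unipotent fixed locus of positive
dimension.

The difficulty with (\ref{QUESTION}) is that $k$ can be zero although
every vector field in $\Lie(G)$ has a large zero set. For instance, let
$\fB$ act on the projective space of
$S^2\mC^2\oplus S^4\mC^2\oplus\cdots\oplus S^{2r}\mC^2$. There are $r$
fixed points, but each element of $\Lie(\fB)$ vanishes on a linear
subspace of dimension $r-1$. Likewise, the transvections
$x_0\mapsto x_0+a_1x_1+\cdots+a_nx_n$ of $\mP^n$ have one common fixed
point, while each of them fixes a hyperplane.

We will prove (\ref{QUESTION}) for $\min(p,q)\le 1$. The case
$\min(p,q)=0$ follows from standard facts about zero--cycles, so the new
case is $\min(p,q)=1$. Instead of choosing one vector field on $X$, we
test a cohomology class on families of $B$--stable curves, and choose a
vector field for each family.

\section{The $B$--stable curves}

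The following form of Borel's fixed point theorem, and its use for
moving cycles, go back to Hirschowitz \cite{HIR}; see also \cite{FMSS}.

\begin{lemma}\label{chain}
Let $B$ act on a projective scheme $Y$, and let $K$ be a field
containing $\mC$. Every point of $Y(K)$ is joined to a $B_K$--fixed
point of $Y(K)$ by a chain of morphisms $\mP^1_K\to Y_K$, linked at
$K$--points.
\end{lemma}

\begin{proof}
Choose normal subgroups $1=B_0\subset\cdots\subset B_r=B$ such that each
$B_i/B_{i-1}$ is the additive or the multiplicative group. Suppose that
$y\in Y(K)$ is fixed by $B_{i-1}$. Its orbit map under $B_i$ factors
through the open subset $(B_i/B_{i-1})_K$ of $\mP^1_K$, and so extends
to an equivariant morphism $\mP^1_K\to Y_K$. The image of $\infty$ is
fixed by $B_i$. Now use induction on $i$.
\end{proof}

Let $\Gamma$ be an irreducible smooth projective variety, and let
$Z\subset\Gamma\times X$ be an irreducible closed subvariety of
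dimension $\dim\Gamma+1$ which dominates $\Gamma$. A
{\em parametrization} of $Z$ is a morphism
$$
f:\Gamma^0\times\mP^1\to X,
$$
with $\Gamma^0$ dense and open in $\Gamma$, such that
$(\gamma,t)\mapsto(\gamma,f(\gamma,t))$ maps $\Gamma^0\times\mP^1$
birationally to $Z$. We single out three types of such subvarieties.

\smallskip
(a) $Z$ is of {\em fixed type} if $\pr_2(Z)\subseteq X^B$.

\smallskip
(b) $Z$ is of {\em additive type} if there are a parametrization $f$ and
an algebraic homomorphism $\varphi:\mC\to B$ such that
\begin{equation}\label{ADD}
\varphi(u)\cdot f(\gamma,t)=f(\gamma,t+u),
\qquad f(\gamma,\infty)\in X^B.
\end{equation}

(c) $Z$ is of {\em multiplicative type} if there are a parametrization
$f$, an algebraic homomorphism $\lambda:\mC^*\to B$ and an integer
$m\ne 0$ such that
\begin{equation}\label{MULT}
\lambda(s)\cdot f(\gamma,t)=f(\gamma,s^mt),
\qquad f(\gamma,0),\, f(\gamma,\infty)\in X^B.
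\end{equation}

\begin{proposition}\label{curves}
Let $K=\mC(\Gamma)$ and let $z$ be a one--cycle on $X_K$. There is a
generically finite surjective morphism $\Gamma'\to\Gamma$, with
$\Gamma'$ irreducible, smooth and projective, having the following
property. Over $\mC(\Gamma')$, the cycle $z$ is rationally equivalent to
an integral combination of generic fibres of subvarieties of
$\Gamma'\times X$ of the above three types.
\end{proposition}

\begin{proof}
Each component of $z$ defines a $K$--point of a Hilbert scheme of $X$.
Applying Lemma \ref{chain} to these points, we replace $z$ by a
rationally equivalent combination of cycles of $B_K$--stable subschemes.
Over an algebraic closure $\overline K$, every irreducible component $C$
of this new cycle is stable under $B$, since $B$ is connected. The
action lifts to the normalization $\widetilde C$.

If $B$ acts trivially on $C$, then $C\subseteq (X^B)_{\overline K}$.

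Suppose that $U$ acts nontrivially on $C$. The group $U_{\overline K}$
is generated by additive one--parameter subgroups defined over $\mC$, so
one of these, say $\varphi$, acts nontrivially. Hence
$\widetilde C\cong\mP^1_{\overline K}$, and in a suitable coordinate
$\varphi(u)$ acts by $t\mapsto t+u$. The solvable group $B$ fixes some
point of $\widetilde C$, and this point can only be $\infty$.

In the remaining case, $B$ acts nontrivially through the torus $B/U$.
Again $\widetilde C\cong\mP^1_{\overline K}$, and $B$ multiplies a
suitable coordinate by a nontrivial character $\chi$. Thus $B$ fixes
both $0$ and $\infty$. Take any $\lambda:\mC^*\to B$ such that
$\chi\circ\lambda$ is nontrivial.

The curves $C$ and their coordinates are all defined over one finite
extension of $K$. Choose for $\Gamma'$ a smooth projective model of this
extension which maps to $\Gamma$, and spread the morphisms
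$\widetilde C\to X_{\overline K}$ out over an open subset of $\Gamma'$.
\end{proof}

\section{Integration along stable curves}

Let $Z$ be any cycle of dimension $\dim\Gamma+1$ on $\Gamma\times X$.
It acts on integral cohomology by
$$
Z^*:H^i(X,\mZ)\to H^{i-2}(\Gamma,\mZ), \qquad
Z^*a=\pr_{1*}([Z]\cup\pr_2^*a).
$$
After complexification, this gives a map
$H^{p,1}(X)\to H^0(\Gamma,\Omega_\Gamma^{p-1})$. Such forms are the
analogues for curves of the forms which Mumford \cite{MUM} attached to
families of zero--cycles.

Represent a class in $H^{p,1}(X)$ by a smooth closed $(p,1)$--form
$\alpha$. The current $\pr_{1*}([Z]\wedge\pr_2^*\alpha)$ is closed and
of type $(p-1,0)$. It is therefore a holomorphic form, and this form is
$Z^*[\alpha]$. In particular, a component of $Z$ which does not dominate
$\Gamma$ contributes zero. If $Z$ is irreducible with a parametrization
$f$, then on $\Gamma^0$ the form $Z^*[\alpha]$ is the integral of
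$f^*\alpha$ over the fibres $\mP^1$.

Let us write this integral explicitly. Put $j=p-1$, fix
$\gamma\in\Gamma^0$, and set
$$
c=f(\gamma,\cdot\,):\mP^1\to X, \qquad E=c^*(\wedge^jT_X).
$$
Given $\Psi\in H^0(\mP^1,E)$, we may contract $\alpha$ with $\Psi$ and
pull back its two remaining arguments by $dc$. The result is a smooth
$(1,1)$--form $\langle\alpha,\Psi\rangle$ on $\mP^1$. Put
$$
I(\alpha,\Psi)=\int_{\mP^1}\langle\alpha,\Psi\rangle.
$$
This number depends only on $\Psi$ and on the Dolbeault class of
$\alpha$. Indeed, the same contraction turns a smooth $(p,0)$--form
$\beta$ into a $(1,0)$--form $\langle\beta,\Psi\rangle$. As $\Psi$ is
holomorphic, we have
$\langle\db\beta,\Psi\rangle=\pm\, d\langle\beta,\Psi\rangle$.

Tangent vectors $\tau_1,\dots,\tau_j\in T_\gamma\Gamma$ determine
holomorphic sections
$$
\nu_i(t)=df_{(\gamma,t)}(\tau_i,0)
$$
of $c^*T_X$. Writing $\Phi=\nu_1\wedge\cdots\wedge\nu_j$, we obtain
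\begin{equation}\label{FIBRE}
(Z^*[\alpha])_\gamma(\tau_1,\dots,\tau_j)=\pm I(\alpha,\Phi).
\end{equation}

For the rest of this section, assume that $p>k+1$, that is, $j>k$.
Suppose that $f(\Gamma^0\times\{t_0\})\subseteq X^B$ for some
$t_0\in\mP^1$. Then the differential of $f(\,\cdot\,,t_0)$ has rank at
most $k$ everywhere, so the vectors $\nu_1(t_0),\dots,\nu_j(t_0)$ are
linearly dependent. In other words,
\begin{equation}\label{ZERO}
\Phi(t_0)=0.
\end{equation}

The next lemma is the main point of the paper.

\begin{lemma}\label{additive}
If $Z$ is of additive type, then $Z^*[\alpha]=0$.
\end{lemma}

\begin{proof}
By (\ref{ADD}), the additive group acts on the sections of $c^*T_X$, and
on those of $E$, by the rule
$$
(u\cdot\Psi)(t)=d\varphi(u)\big(\Psi(t-u)\big).
$$
A change of variable gives
$I(\alpha,u\cdot\Psi)=I(\varphi(u)^*\alpha,\Psi)$. The automorphism
$\varphi(u)$ is homotopic to the identity, so it acts trivially on
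$H^{p+1}(X,\mC)$, and hence on the summand $H^{p,1}(X)$. Consequently,
\begin{equation}\label{INV}
I(\alpha,u\cdot\Psi)=I(\alpha,\Psi)
\end{equation}
for all $u\in\mC$ and all $\Psi\in H^0(\mP^1,E)$.

Differentiating the first identity of (\ref{ADD}) in the direction
$\tau_i$ shows that $u\cdot\nu_i=\nu_i$. Hence $u\cdot\Phi=\Phi$. By
(\ref{ZERO}), the section $\Phi$ vanishes at $\infty$, where the
coordinate $t$ has a simple pole. Therefore $t\Phi$ is again a
holomorphic section of $E$ on the whole of $\mP^1$. It satisfies
$$
u\cdot(t\Phi)=t\Phi-u\Phi.
$$
Taking $\Psi=t\Phi$ and $u=1$ in (\ref{INV}) gives $I(\alpha,\Phi)=0$.
The lemma now follows from (\ref{FIBRE}).
\end{proof}

For the multiplicative type we use a residue calculation. It rests on a
fact from \cite{CL}: if $V$ is a holomorphic vector field on $X$ which
has a zero, then the contraction $i_V$ induces the zero map
$H^{p,q}(X)\to H^{p-1,q}(X)$.

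We recall the proof when $V$ generates an action of $\mC^*$, the only
case needed. Let $\eta$ be the Fubini--Study form of an equivariant
projective embedding. Then $i_V\eta$ is $\db$--exact, since this is so
on projective space. Hence the derivation $i_V$ of the Dolbeault
cohomology ring commutes with multiplication by $[\eta]$. If $a$ is
primitive of degree $d\le n$, then
$[\eta]^{n-d+1}i_Va=i_V([\eta]^{n-d+1}a)=0$. As $i_Va$ has degree $d-1$,
the hard Lefschetz theorem gives $i_Va=0$. The Lefschetz decomposition
then shows that $i_V=0$.

\begin{lemma}\label{multiplicative}
If $Z$ is of multiplicative type, then $Z^*[\alpha]=0$.
\end{lemma}

\begin{proof}
Let $V$ be the vector field which generates $\lambda$, and write
$i_V\alpha=\db\beta$ for a smooth $(j,0)$--form $\beta$ on $X$.
Evaluating $\beta$ on $\Phi$ gives a smooth function $h$ on $\mP^1$. By
(\ref{MULT}), we have $dc(mt\,\partial/\partial t)=V\circ c$. Hence the
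contraction of $\langle\alpha,\Phi\rangle$ with
$mt\,\partial/\partial t$ equals $\pm\db h$. On $\mC^*$ this reads
$$
\langle\alpha,\Phi\rangle=\pm\frac{dt}{mt}\wedge\db h
=\pm\frac{dt}{mt}\wedge dh.
$$
Apply Stokes' theorem on $\varepsilon\le|t|\le\varepsilon^{-1}$ and let
$\varepsilon$ tend to $0$. This yields
$$
I(\alpha,\Phi)=\pm\frac{2\pi\sqrt{-1}}{m}\big(h(\infty)-h(0)\big).
$$
Both values of $h$ vanish by (\ref{ZERO}), and we conclude by
(\ref{FIBRE}).
\end{proof}

We can now treat arbitrary families of curves.

\begin{proposition}\label{families}
Let $\Gamma$ be an irreducible smooth projective variety, and let $Z$ be
a cycle of dimension $\dim\Gamma+1$ on $\Gamma\times X$. If $p>k+1$,
then $Z^*$ vanishes on $H^{p,1}(X)$.
\end{proposition}

\begin{proof}
Put $K=\mC(\Gamma)$. A cycle whose generic fibre is zero in $\CH_1(X_K)$
is rationally equivalent to a cycle none of whose components dominates
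$\Gamma$. Thus the restriction of $Z^*$ to $H^{p,1}(X)$ depends only on
the class of the generic fibre of $Z$.

Apply Proposition \ref{curves} to this generic fibre, and let
$\pi:\Gamma'\to\Gamma$ be the resulting morphism. Let $Z'$ represent the
pullback of the class of $Z$ to $\Gamma'\times X$. Then
$\pi^*\circ Z^*=(Z')^*$, and $\pi^*$ is injective on holomorphic forms.
So we may assume that $Z$ is irreducible and of one of the three types.

If $Z$ is of fixed type, the projection to $X$ has rank at most $k<p$ on
the smooth locus of $Z$. Every $(p,1)$--form then pulls back to zero.
The other two types are covered by Lemmas \ref{additive} and
\ref{multiplicative}.
\end{proof}

\section{The main result}

It remains to see that families of curves detect the classes in
question. For this we decompose the diagonal $\Delta\subset X\times X$,
following Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{diagonal}
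There exist a rational map $r:X\dashrightarrow X^B$ with closed graph
$R\subset X\times X$, finitely many morphisms $\iota_l:\Gamma_l\to X$
from irreducible smooth projective varieties of dimension $n-1$, and
integral $n$--cycles $Z_l$ on $\Gamma_l\times X$, such that
\begin{equation}\label{DIAG}
a=R^*a+\sum_l\iota_{l*}(Z_l^*a)
\end{equation}
for every $a\in H^*(X,\mZ)$. Here $R^*a=\pr_{1*}([R]\cup\pr_2^*a)$.
\end{lemma}

\begin{proof}
Let $K=\mC(X)$. By Lemma \ref{chain}, the generic point of $X$, viewed
as a $K$--point, is rationally equivalent on $X_K$ to a $B_K$--fixed
$K$--point. The latter defines $r$. The generic fibre of $\Delta-R$ over
the first factor is then zero in $\CH_0(X_K)$. Hence $\Delta-R$ is
rationally equivalent to a cycle $\sum n_lW_l$, where each $W_l$ is
irreducible and $S_l=\pr_1(W_l)$ is a proper subvariety of $X$.

Since $X$ is smooth, $S_l$ lies in a prime divisor which is smooth at
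the generic point of $S_l$. Let $\Gamma_l$ be a projective resolution of
this divisor which is an isomorphism over the smooth locus. Then $W_l$
is the birational image of a subvariety $W_l'$ of $\Gamma_l\times X$.
Put $Z_l=n_lW_l'$. Since $\Delta$ acts on cohomology as the identity,
(\ref{DIAG}) follows from the projection formula.
\end{proof}

\begin{theorem}\label{main}
Let a connected linear algebraic group act on a smooth complex
projective variety $X$, and let $k$ be the dimension of the fixed locus
of a Borel subgroup. Then
$$
H^0(X,\Omega_X^p)=0 \ \text{ for } p>k,
\qquad
H^1(X,\Omega_X^p)=0 \ \text{ for } p>k+1.
$$
\end{theorem}

\begin{proof}
Let $a\in H^{p,q}(X)$, where $q\le 1$ and $p>k+q$. The second projection
maps $R$ into $X^B$, whose dimension is less than $p$. So $a$ pulls back
to zero on a resolution of $R$, and $R^*a=0$.

Each class $Z_l^*a$ has type $(p-1,q-1)$. If $q=0$, it vanishes for
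reasons of type. If $q=1$, it vanishes by Proposition \ref{families}.
In both cases (\ref{DIAG}) gives $a=0$.
\end{proof}

\begin{corollary}\label{level}
We have $h^{p,q}(X)=0$ whenever $|p-q|>\max(k,n-4)$. In particular,
$(\ref{QUESTION})$ holds for all $p$ and $q$ if $n\le k+4$.
\end{corollary}

\begin{proof}
By Hodge symmetry and Serre duality, we may assume that $p\ge q$ and
$p+q\le n$. Then $p-q>n-4$ forces $q\le 1$, so Theorem \ref{main}
applies.
\end{proof}

Both bounds in Theorem \ref{main} are sharp. To see this, let $A$ be an
abelian variety of dimension $k$, and let $SL_2(\mC)$ act on
$A\times\mP^1$ through the second factor. The closed orbits are
parametrized by $A$, and $h^{k,0}=h^{k+1,1}=1$.

\section{Finitely many closed orbits}

A regular variety is paved by affine spaces \cite{BB}. Its odd
cohomology therefore vanishes, and its cycle maps are isomorphisms. Up
to degree four, the finiteness of the set of closed orbits is enough for
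the same conclusion.

\begin{theorem}\label{finite}
Suppose that a connected linear algebraic group acts on a smooth complex
projective variety $X$ with finitely many closed orbits. Then
$$
H^1(X,\mZ)=H^3(X,\mZ)=0,
$$
and the cycle map $\CH^i(X)\to H^{2i}(X,\mZ)$ is an isomorphism for
$i\le 2$. If $\dim X\le 4$, then $H^*(X,\mQ)$ is spanned by classes of
algebraic cycles.
\end{theorem}

\begin{proof}
Here $k=0$. By Theorem \ref{main}, the groups $H^1(X,\mC)$ and
$H^3(X,\mC)$ vanish, while $H^2(X,\mC)=H^{1,1}(X)$ and
$H^4(X,\mC)=H^{2,2}(X)$. The group $H^1(X,\mZ)$ has no torsion, so it is
zero. The exponential sequence gives $\CH^1(X)\cong H^2(X,\mZ)$.

The map $r$ of Lemma \ref{diagonal} is now constant. For a class $a$ of
positive degree, (\ref{DIAG}) thus becomes
$$
a=\sum_l\iota_{l*}(Z_l^*a).
$$
If $a\in H^3(X,\mZ)$, then $a$ is a torsion class. So each $Z_l^*a$ is a
torsion element of $H^1(\Gamma_l,\mZ)$, and is therefore zero. Hence
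$a=0$. If $a\in H^4(X,\mZ)$, then each $Z_l^*a$ is an integral class of
type $(1,1)$, hence the class of a divisor on $\Gamma_l$. So $a$ is
algebraic.

For injectivity in codimension two, we use the following theorem of
Bloch, Srinivas and Murre (\cite{BS}, \cite{MUR}; see also the
introduction of \cite{VOI}). If $\CH_0(X)$ is supported on a closed
subset of dimension at most one, then the Abel--Jacobi map identifies
the kernel of $\CH^2(X)\to H^4(X,\mZ)$ with the intermediate Jacobian of
$H^3(X)$. Lemma \ref{chain} shows that $\CH_0(X)$ is supported on the
finite set $X^B$. The intermediate Jacobian is zero because
$H^3(X,\mC)=0$.

The last assertion follows from the others by the hard Lefschetz
theorem.
\end{proof}

In particular, Theorem \ref{finite} applies to any action of $\fB$ with
finitely many fixed points, whatever the dimensions of the fixed loci of
its torus and of its unipotent radical.

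\section{A singular example}

Hodge theory and the hard Lefschetz theorem remain valid for projective
varieties with quotient singularities. Theorem \ref{main} does not.

Let $F(x)=F(x_1,x_2,x_3)$ be a cubic form which defines a smooth plane
curve $C$. In the weighted projective space $\mP(1,1,1,1,2)$ with
coordinates $x_0,x_1,x_2,x_3,w$, consider the threefold
$$
Y=\{x_0w=F(x)\}.
$$
The vector group $\mC^3$ acts on $Y$ by
$$
a\cdot(x_0,x,w)=
\Big(x_0,\; x+x_0a,\; w+\frac{F(x+x_0a)-F(x)}{x_0}\Big),
$$
where the last fraction is a polynomial.

\begin{proposition}\label{example}
The point $o=[0,0,0,0,1]$ is the only singular point of $Y$, and it has
a neighbourhood isomorphic to $\mC^3/\{\pm1\}$. It is also the only
fixed point of $\mC^3$. Nevertheless,
$$
H^3(Y,\mQ)\cong H^1(C,\mQ)(-1),
$$
so that $h^{2,1}(Y)=1$.
\end{proposition}

\begin{proof}
The affine cone over $Y$ is smooth away from the origin, and $\mC^*$
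acts freely on it away from the $w$--axis. Hence $Y-\{o\}$ is smooth.
Setting $w=1$ and eliminating $x_0$ identifies the open subset $w\ne0$
with $\mC^3/\{\pm1\}$.

The open subset $x_0\ne 0$ is a single orbit, isomorphic to $\mC^3$. On
its complement $S$, the action is
$$
a\cdot(0,x,w)=\big(0,x,w+dF_x(a)\big).
$$
Since $dF_x\ne0$ for $x\ne0$, only $o$ is fixed.

The compactly supported cohomology of $\mC^3$ vanishes below degree six.
So $H^3(Y,\mQ)=H^3(S,\mQ)=H^3_c(S-\{o\},\mQ)$. Finally, $S-\{o\}$ is the
total space of a line bundle over $C$, and the Thom isomorphism gives
the result.
\end{proof}

One can see exactly where Lemma \ref{additive} breaks down. For a
general one--parameter subgroup of $\mC^3$, the rulings of the cone $S$
form a family of additive type, parametrized by $C$. On a general ruling
$w$ is proportional to $t$. In the uniformizing chart at $o$, the
coordinates $x_i/\sqrt w$ therefore have size $|t|^{-1/2}$, and so does
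$\Phi$. Thus $t\Phi$ is unbounded. On a smooth variety, a section which
vanishes at $\infty$ does so to order at least one, which is what the
proof requires.

\section{Some concluding remarks}

These results fall short of a complete answer to (\ref{QUESTION}). The
first case we cannot decide is whether $h^{3,2}(X)=0$ for a fivefold
with finitely many closed orbits. Nor do we know whether a smooth
projective variety with finitely many closed orbits must be paved by
affine spaces.

There are two obstacles to treating $H^{p,q}(X)$ for $q\ge2$ in the same
way. First, one would need to detect such classes on families of
$q$--cycles, and Lemma \ref{diagonal} provides this only for $q\le 1$.
Second, on a stable subvariety of dimension at least two, a function
which plays the role of $t$ has poles along divisors. These divisors may
move with the parameter $\gamma$, and then $\Phi$ need not vanish along
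them. By Proposition \ref{example}, any proof of (\ref{QUESTION}) in
general must use a property of smooth varieties which fails for quotient
singularities.

\end{document}
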